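\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The signal-dependent Keller-Segel system by duality]{Well-posedness and mean-field derivation of the two-dimensional signal-dependent Keller-Segel system by duality}
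\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Bol, Chen and Li on the signal-dependent parabolic-elliptic Keller-Segel system in the plane: its well-posedness, with entropy, $L^p$ and error estimates, and its derivation from interacting particles. The proof rests on the $H^{-1}$ duality inequality for $\partial_tu=\Delta(au)$, which needs only upper and lower bounds for $a$. This inequality gives the solution as the fixed point of a contraction on the whole time interval, without entropy bounds or compactness. Applied to the mollified empirical measure, it also gives the mean-field limit, without an intermediate particle system. The smallness assumption on the signal strength is used only for the entropy inequality, and the logarithmic scaling of the cut-off $\eps$ is relaxed to $N\eps^2\to\infty$.
\end{abstract}

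\maketitle

\section{Introduction}

Fu et al.\ \cite{Fu} explained the stripes that form in engineered bacterial colonies by a feedback: the cells release a chemical signal and slow down where it accumulates. Without cell growth, this leads to the system
\begin{align*}
\partial_tu=\Delta(\gamma(v)u),\qquad \tau\partial_tv-\Delta v+v=u
\end{align*}
for the cell density $u$ and the signal $v$, with a decreasing motility $\gamma$ and $\tau\in\{0,1\}$.

Most of the analysis concerns bounded domains. For motilities bounded above and away from zero, Tao and Winkler \cite{TW} obtained global classical solutions in two dimensions, starting from a space-time $L^2$ bound for $u$ found by duality. Motilities that vanish at infinity have been treated by a comparison method that bounds $v$ pointwise \cite{FJ,JL}.

On the whole plane, Bol, Chen and Li \cite{BCL} studied the problem
\begin{align}\label{KS}
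\begin{cases}
\partial_tu=\Delta(\gamma(v)u),\qquad \gamma(s):=1+e^{-s},\\
-\Delta v+v=\chi u,\\
u(0,x)=u_0(x),\qquad x\in\R^2,\ t>0,
\end{cases}
\end{align}
where $\chi>0$. Here $v=\Phi*u$, where $\Phi\ge0$ is $\chi$ times the Yukawa potential, the kernel of $(1-\Delta)^{-1}$. Fix a mollifier $0\le j\in C_c^\infty(B_1(0))$ of integral one, and put $j^\eps=\eps^{-2}j(\cdot/\eps)$ and $\Phi^\eps=\Phi*j^\eps$. The associated particle system is
\begin{align}\label{particles}
dX^\eps_{N,i}=\Big(2\gamma\Big(\frac1N\sum_{l=1}^N\Phi^\eps(X^\eps_{N,i}-X^\eps_{N,l})\Big)\Big)^{1/2}dB_i,\qquad X^\eps_{N,i}(0)=\zeta_i,\qquad 1\le i\le N.
\end{align}
The $B_i$ are planar Brownian motions, the $\zeta_i$ have density $u_0$, and all of them are independent. The coefficients are bounded and Lipschitz, so \eqref{particles} has a unique strong solution.

Limits of such moderately interacting systems go back to Oelschl\"ager \cite{O}; see \cite{Sz} for propagation of chaos in general and \cite{CDHJ} for interactions in the diffusion coefficient. In \cite{BCL}, \eqref{KS} is derived from \eqref{particles} with $\eps=(\lambda\log N)^{-1/4}$. Wang, Li and Huang \cite{WLH} and Bol and Chen \cite{BC} then used stopping times to prove convergence in probability of the largest deviation among the $N$ particles under algebraic scaling, in \cite{BC} for $\eps=N^{-\beta}$ with $\beta<1/4$. Both papers take the theory of \eqref{KS} from \cite{BCL}.

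Two further problems enter the statements. The first is the non-local system
\begin{align}\label{KSeps}
\partial_tu^\eps=\Delta(\gamma(v^\eps)u^\eps),\qquad -\Delta v^\eps+v^\eps=\chi j^\eps*u^\eps,\qquad u^\eps(0)=u_0.
\end{align}
We set $j^0*f=f$ and $\Phi^0=\Phi$, so that \eqref{KS} is the case $\eps=0$. The second is the McKean-Vlasov equation
\begin{align}\label{MV}
d\hat X_i=\big(2\gamma(\Phi*\mu_t(\hat X_i))\big)^{1/2}dB_i,\qquad \hat X_i(0)=\zeta_i,\qquad \mu_t=\operatorname{Law}(\hat X_i(t)),
\end{align}
with the convention $\gamma(\infty)=1$. We write $Q_T=(0,T)\times\R^2$ and $\|\cdot\|_p$ for the norm of $L^p$. Function spaces are over $\R^2$ unless another domain is shown. The notion of solution is that of \cite[Definition 1]{BCL}.

\begin{definition}[Weak solutions]\label{def}
Let $T>0$ and $\eps\ge0$. A pair $(u,v)$ of non-negative functions is a weak solution of \eqref{KSeps} on $[0,T]$ if, for all $1<p<\infty$,
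\begin{gather*}
u\in L^2(0,T;H^1)\cap L^\infty(0,T;L^1\cap L^p),\qquad \partial_tu\in L^2(0,T;H^{-1}),\\
u\log u,\ |x|^2u\in L^\infty(0,T;L^1),\qquad v\in L^2(0,T;W^{3,2})\cap L^\infty(0,T;W^{2,p}),
\end{gather*}
the first equation holds in $L^2(0,T;H^{-1})$, the second holds a.e., and $u(0)=u_0$ in $L^2$.
\end{definition}

Let $c_*$ be the best constant in Ladyzhenskaya's inequality
\begin{align}\label{Lad}
\|w\|_4^4\le c_*\|w\|_2^2\|\nabla w\|_2^2,\qquad w\in H^1.
\end{align}
The first theorem contains \cite[Theorem 2]{BCL}, where $\chi<4/c_*$ is assumed throughout.

\begin{theorem}\label{thmPDE}
Let $T>0$ and $\chi>0$, and let $u_0$ be a probability density with $|x|^2u_0\in L^1$ and $u_0\in L^p$ for all $p<\infty$. For every $\eps\ge0$, problem \eqref{KSeps} has exactly one weak solution $(u^\eps,v^\eps)$ on $[0,T]$. Let $(u,v)$ denote the solution of \eqref{KS}. If $\chi\le4/c_*$, then for all $t\in[0,T]$
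\begin{align}\label{entropy}
\cF(u,v)(t)+\int_0^t\!\int_{\R^2}ue^{-v}|\nabla(\log u-v)|^2\,dx\,ds\le\cF(u,v)(0),
\end{align}
where $\cF(u,v)=\int_{\R^2}\big(u\log u+\frac{|\nabla v|^2}{2}+\frac{v^2}{2}-\frac{uv}{2}-\chi\frac{uv}{2}\big)dx$. For every $\chi>0$, $p\in[2,\infty)$ and $t\in[0,T]$,
\begin{align}\label{Lp}
\|u(t)\|_p^p&+\frac{2(p-1)}{p}\int_0^t\!\int_{\R^2}\Big((1+e^{-v})|\nabla u^{p/2}|^2+\big|\nabla|\nabla v|^p\big|^2\Big)dx\,ds\notag\\
&+2p\int_0^t\|\nabla v\|_{2p}^{2p}\,ds\le\|u_0\|_p^p+C_p,
\end{align}
and for every $\eps>0$,
\begin{align}\label{error}
\|u^\eps-u\|^2_{L^\infty(0,T;L^1)}+\|u^\eps-u\|_{L^\infty(0,T;L^2)}+\|\nabla(u^\eps-u)\|_{L^2(Q_T)}\le C\eps.
\end{align}
The constants depend only on $T$, $\chi$, $u_0$ and, for $C_p$, on $p$.
\end{theorem}

As in \cite{BCL}, the integrand in \eqref{entropy} means $e^{-v}|2\nabla\sqrt u-\sqrt u\,\nabla v|^2$. The hypothesis $u_0\log u_0\in L^1$ made there follows from the others; see \eqref{ulogu}.

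The proof in \cite{BCL} bounds $u\log u$ by a weighted entropy and Onofri's inequality. It then reaches $L^p$ through a logarithmic Gagliardo-Nirenberg inequality and a coupled estimate for $u$ and $\nabla v$, and passes to the limit by compactness. We use instead that $1\le\gamma\le2$. For any coefficient $1\le a\le2$, the solution of $\partial_tu=\Delta(au)$ is bounded in $L^\infty(0,T;H^{-1})\cap L^2(Q_T)$, independently of $a$. By \eqref{Lad} this bounds $\nabla\Phi*u$ in $L^4(Q_T)$, which is exactly the norm of $\nabla a$ that the $L^p$ estimate requires. The same $H^{-1}$ estimate shows that freezing the coefficient defines a contraction. The fixed point solves a linear equation, so its regularity is known and \eqref{entropy} can be checked on it directly.

The second theorem contains \cite[Theorem 3]{BCL}.

\begin{theorem}\label{thmMF}
Under the assumptions of Theorem \ref{thmPDE}, with any $\chi>0$, equation \eqref{MV} has a unique solution on $[0,T]$. It is square integrable, and $\hat X_i(t)$ has density $u(t)$. For all $N\ge1$ and $\eps>0$,
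\begin{align}\label{rate}
\max_{1\le i\le N}\E\sup_{t\le T}|X^\eps_{N,i}(t)-\hat X_i(t)|^2\le C\Big(\eps^2+\frac1{N\eps^2}\Big),
\end{align}
where $C$ depends only on $T,\chi,u_0$ and $j$. In particular, the left-hand side is at most $2C\eps^2$ when $\eps\ge N^{-1/4}$. This covers $\eps=(\lambda\log N)^{-1/4}$ for every $\lambda>0$ and all large $N$.
\end{theorem}

The point of the proof is that the mollified empirical measure also solves an equation $\partial_t\rho=\Delta(b\rho)$ with $1\le b\le2$, up to a small martingale. The $H^{-1}$ estimate therefore compares it directly with $u$, and no Lipschitz bound for $\Phi^\eps$ enters the constants. Since the $\hat X_i$ are independent, \eqref{rate} has the following immediate consequence.

\begin{corollary}[Weak propagation of chaos]
If $\eps\to0$ and $N\eps^2\to\infty$, then for each $k$ and $t\le T$ the law of $(X^\eps_{N,1}(t),\dots,X^\eps_{N,k}(t))$ converges weakly to $u(t)^{\otimes k}dx$.
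\end{corollary}

\begin{remark}
The duality estimate is not new. It goes back to work on reaction-diffusion systems \cite{PS}, and its use as the first step towards $L^p$ bounds for signal-dependent motility is due to \cite{TW}. For the equation $\partial_tu=\Delta(au)$ it was developed by Moussa \cite{M}. A version with a source term was applied to stability and to repulsive random walks on a lattice by Bansaye, Moussa and Mu\~noz-Hern\'andez \cite{BMM}. Mollified empirical measures come from \cite{O}, and the averaged coefficient \eqref{average} is familiar from the superposition principle \cite{Fi}. The formal computations behind \eqref{entropy} and \eqref{error} are those of \cite{BCL}. What we add is the way these tools are combined for \eqref{KS} and \eqref{particles}. We do not revisit the supplementary result \cite[Theorem 5]{BCL}, on $L^1$ propagation of chaos for short times and more regular data.
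\end{remark}

Section \ref{secPDE} proves Theorem \ref{thmPDE} and Section \ref{secMF} proves Theorem \ref{thmMF}. The Appendix states the textbook facts on linear evolution equations that we use.

\section{Existence and error estimates}\label{secPDE}

Let $G=(1-\Delta)^{-1}$ and $\|f\|_{H^s}=\|G^{-s/2}f\|_2$. Thus $\Phi*f=\chi Gf$ and $\|f\|_{H^{-1}}^2=\langle f,Gf\rangle$, where $\langle\cdot,\cdot\rangle$ pairs $H^{-s}$ with $H^s$. Put
\[
\cW=\{w\in L^2(0,T;H^1):\partial_tw\in L^2(0,T;H^{-1})\}.
\]
Constants never depend on $\eps$ or $N$. On $[0,\infty)$ we have $1\le\gamma\le2$ and $|\gamma'|,|\gamma''|\le1$. For all $\eps\ge0$,
\begin{gather}
\|\Phi^\eps*f\|_4\le C\|f\|_{H^{-1}},\label{P1}\\
\|\Phi^\eps*f\|_\infty^2+\|\Phi^\eps*f\|_{W^{1,4}}^2\le C\|f\|_{H^{-1}}\|f\|_2\le C\|f\|_2^2,\label{P2}\\
\|\Phi^\eps*f\|_{W^{2,p}}\le C_p\|f\|_p\quad(1<p<\infty),\qquad \|\Phi^\eps*f\|_{W^{1,\infty}}\le C\|f\|_4.\label{P3}
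\end{gather}
Indeed, $\|\Phi^\eps*f\|_{H^{s+2}}\le\chi\|f\|_{H^s}$. So \eqref{P1} and \eqref{P2} follow from \eqref{Lad}, applied to $\Phi^\eps*f$ and its first derivatives, and from $W^{1,4}\subset L^\infty$. For \eqref{P3} use this embedding and the boundedness of $G:L^p\to W^{2,p}$ \cite[Ch.~V, Theorem 3]{St}. We also use the bound $\|j^\eps*f-f\|\le C\eps\|\nabla f\|$ in the norms of $W^{1,4}$ and $H^{-1}$, which follows from Minkowski's inequality.

\subsection{Well-posedness of problems \eqref{KS} and \eqref{KSeps}}

\begin{lemma}[Duality estimate]\label{duality}
Let $a$ be measurable with $1\le a\le2$. For $w,g\in L^2$,
\begin{align}\label{D1}
2\langle\Delta(aw+g),Gw\rangle\le-\|w\|_2^2+8\|w\|_{H^{-1}}^2+2\|g\|_2^2.
\end{align}
If $w,g\in L^2(Q_T)$ and $\partial_tw=\Delta(aw+g)$ in distributions, then $w\in C([0,T];H^{-1})$ and
\begin{align}\label{D2}
\|w(t)\|_{H^{-1}}^2+\int_0^t\|w\|_2^2\,ds\le e^{8t}\Big(\|w(0)\|_{H^{-1}}^2+2\int_0^t\|g\|_2^2\,ds\Big).
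\end{align}
\end{lemma}

\begin{proof}
We have $\Delta Gw=Gw-w$. Plancherel's theorem gives $\|Gw\|_2\le\|w\|_{H^{-1}}$ and $\|Gw-w\|_2\le\|w\|_2$. Hence the left-hand side of \eqref{D1} equals
\[
2\int_{\R^2}(aw+g)(Gw-w)\,dx\le-2\|w\|_2^2+2\|w\|_2\big(2\|w\|_{H^{-1}}+\|g\|_2\big),
\]
and Young's inequality gives \eqref{D1}. In the second statement $G^{1/2}w\in\cW$, so Lemma \ref{chain} gives the continuity and
\begin{align}\label{Hder}
\frac{d}{dt}\|w\|_{H^{-1}}^2=2\langle\partial_tw,Gw\rangle.
\end{align}
Now apply \eqref{D1} and Gronwall's inequality.
\end{proof}

\begin{proposition}[The linear problem]\label{linear}
Let $1\le a\le2$ on $Q_T$ and $\nabla a\in L^\infty(Q_T)\cap L^4(Q_T)$. The problem $\partial_tu=\Delta(au)$, $u(0)=u_0$, has a unique solution $u\in\cW$. Each $u(t)$ is a probability density, and
\begin{gather}
\int_{\R^2}|x|^2u(t)\,dx\le M,\qquad \int_0^T\|\nabla\Phi*u\|_4^4\,dt\le M,\label{L1}\\
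\|u(t)\|_p^p+\frac2p\int_0^t\|\nabla u^{p/2}\|_2^2\,ds\le\|u_0\|_p^p\exp\big(K_p\|\nabla a\|_{L^4(Q_T)}^4\big),\qquad 2\le p<\infty.\label{L2}
\end{gather}
Here $M$ depends only on $T,\chi,u_0$, and $K_p$ only on $p$.
\end{proposition}

\begin{proof}
Lemma \ref{Lions} gives existence and uniqueness. Testing with $n=\min(u,0)$ gives
\[
\frac12\frac{d}{dt}\|n\|_2^2=-\int_{\R^2}\big(a|\nabla n|^2+n\nabla a\cdot\nabla n\big)dx\le\frac14\|\nabla a\|_\infty^2\|n\|_2^2,
\]
so $u\ge0$. For $\varphi\in C_c^\infty$ we have $\frac{d}{dt}\int u\varphi\,dx=\int au\Delta\varphi\,dx$. Let $\psi\in C_c^\infty$ be radially non-increasing and equal to $1$ near $0$. The choice $\varphi=\psi(x/R)$ has $\|\Delta\varphi\|_2=C/R$, and $R\to\infty$ shows that mass is conserved. The choice $\varphi=|x|^2\psi(x/R)$ has $\|\Delta\varphi\|_\infty\le C$, which gives the moment bound. By \eqref{P2} and \eqref{D2} with $g=0$,
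\[
\int_0^T\|\nabla\Phi*u\|_4^4\,dt\le C\sup_{t\le T}\|u\|_{H^{-1}}^2\int_0^T\|u\|_2^2\,dt\le Ce^{16T}\|u_0\|_{H^{-1}}^4.
\]
This proves \eqref{L1}.

For \eqref{L2} we test with a truncation of $u^{p-1}$. Let $k>0$ and
\[
m=\min(u,k),\qquad z=um^{p/2-1},\qquad \beta(s)=\int_0^s\sigma\min(\sigma,k)^{p-2}\,d\sigma.
\]
Then $z^2\le p\beta(u)\le u^p$ and $m^{p-2}\le\beta''(u)\le(p-1)m^{p-2}$, and
$m^{p/2-1}|\nabla u|\le|\nabla z|\le\frac p2m^{p/2-1}|\nabla u|$. Lemma \ref{chain} gives
\[
\frac{d}{dt}\int_{\R^2}\beta(u)\,dx=-\int_{\R^2}\beta''(u)\nabla u\cdot(a\nabla u+u\nabla a)\,dx\le-\frac4{p^2}\|\nabla z\|_2^2+(p-1)\|\nabla a\|_4\|z\|_4\|\nabla z\|_2.
\]
By \eqref{Lad}, $\|z\|_4\|\nabla z\|_2\le c_*^{1/4}\|z\|_2^{1/2}\|\nabla z\|_2^{3/2}$. Young's inequality therefore yields
\[
\frac{d}{dt}\int_{\R^2}\beta(u)\,dx+\frac2{p^2}\|\nabla z\|_2^2\le K_p\|\nabla a\|_4^4\int_{\R^2}\beta(u)\,dx.
\]
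Apply Gronwall's inequality and let $k\to\infty$. Since $p\beta(u)\uparrow u^p$ and $z\uparrow u^{p/2}$, we obtain \eqref{L2}.
\end{proof}

\begin{proposition}[Existence and uniqueness]\label{exist}
For every $\eps\ge0$, problem \eqref{KSeps} has exactly one weak solution. Each $u^\eps(t)$ is a probability density, and for $2\le p<\infty$
\begin{align}\label{uniform}
\sup_{t\le T}\Big(\|u^\eps\|_p+\|v^\eps\|_{W^{2,p}}+\|v^\eps\|_{W^{1,\infty}}+\int_{\R^2}|x|^2u^\eps\,dx\Big)+\int_0^T\|\nabla(u^\eps)^{p/2}\|_2^2\,dt\le C_p.
\end{align}
\end{proposition}

\begin{proof}
Let $\cK$ be the set of non-negative $f\in C([0,T];H^{-1})$ such that
\[
\int_0^T\|\nabla\Phi*f\|_4^4\,dt\le M,\qquad \sup_{t\le T}\|f(t)\|_4^4\le\|u_0\|_4^4\,e^{K_4M}.
\]
This set contains $0$, and it is closed because norms are weakly lower semicontinuous. For $f\in\cK$ put $a_f=\gamma(\Phi^\eps*f)$. Then $1\le a_f\le2$, $\nabla a_f$ is bounded by \eqref{P3}, and $\|\nabla a_f\|_{L^4(Q_T)}^4\le M$. Let $Sf$ be the solution given by Proposition \ref{linear} for $a=a_f$. By \eqref{L1} and \eqref{L2}, $S$ maps $\cK$ into itself.

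For $f,h\in\cK$, the difference $w=Sf-Sh$ solves $\partial_tw=\Delta(a_fw+g)$ with $w(0)=0$ and $g=(a_f-a_h)Sh$. By \eqref{P1},
\[
\|g\|_2\le\|\Phi^\eps*(f-h)\|_4\|Sh\|_4\le C\|f-h\|_{H^{-1}}.
\]
So \eqref{D2} gives a constant $L$ such that
\begin{align}\label{contraction}
\|Sf(t)-Sh(t)\|_{H^{-1}}^2\le L\int_0^t\|f-h\|_{H^{-1}}^2\,ds.
\end{align}
Thus $S$ is a contraction, with ratio $1/\sqrt2$, for the norm $\sup_{t\le T}e^{-Lt}\|f(t)\|_{H^{-1}}$. Let $u^\eps$ be its fixed point and $v^\eps=\Phi^\eps*u^\eps$.

Proposition \ref{linear} and \eqref{P3} give \eqref{uniform}. Together with $u^\eps\in\cW$ and the conservation of mass, they also give every requirement of Definition \ref{def} except the one on $u^\eps\log u^\eps$. That one follows from
\begin{align}\label{ulogu}
|s\log s|\le s^2+s|x|^2+e^{-|x|^2},\qquad s\ge0,\ x\in\R^2,
\end{align}
which holds because $\max_{s\ge0}(-s\log s-sy)=e^{-y-1}$.

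Finally, any two weak solutions $u_1,u_2$ lie in $L^\infty(0,T;L^4)$. The derivation of \eqref{contraction} therefore applies with $u_1$ in place of $f$ and $Sf$, and $u_2$ in place of $h$ and $Sh$. Gronwall's inequality gives $u_1=u_2$.
\end{proof}

Inequality \eqref{Lp} is contained in \eqref{uniform}, because $e^{-v}\le1$ and $\big|\nabla|\nabla v|^p\big|\le p\|\nabla v\|_\infty^{p-1}|D^2v|$. From now on we write $a=\gamma(v)$.

\begin{proposition}[Entropy identity]\label{entprop}
We have $\sqrt u\in L^2(0,T;H^1)$, and for all $t\le T$
\begin{align}\label{identity}
\cF(u,v)\Big|_0^t+\int_0^t\!\int_{\R^2}e^{-v}|2\nabla\sqrt u-\sqrt u\,\nabla v|^2\,dx\,ds=\int_0^t\Big(\int_{\R^2}\nabla u\cdot\nabla v\,dx-4\|\nabla\sqrt u\|_2^2\Big)ds.
\end{align}
\end{proposition}

\begin{proof}
The equation for $v$ gives $\int(|\nabla v|^2+v^2)\,dx=\chi\int uv\,dx$, so $\cF=\int(u\log u-\frac12uv)\,dx$. For $\delta>0$ let
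\[
\beta_\delta(s)=\int_0^s\log\Big(1+\frac\sigma\delta\Big)d\sigma=s\log(s+\delta)+\delta\log\Big(1+\frac s\delta\Big)-(1+\log\delta)s.
\]
Test the equation with $\beta_\delta'(u)-v$. By Lemma \ref{chain} and \eqref{Hder},
\begin{align*}
\int_{\R^2}\Big(\beta_\delta(u)-\frac{uv}2\Big)dx\,\Big|_0^t
=-\int_0^t\!\int_{\R^2}\Big(a\frac{|\nabla u|^2}{u+\delta}-\Big(a+\frac{ue^{-v}}{u+\delta}\Big)\nabla u\cdot\nabla v+ue^{-v}|\nabla v|^2\Big)dx\,ds.
\end{align*}
Let $\delta\downarrow0$. On the left, the term $(1+\log\delta)u$ cancels by conservation of mass. The rest converges to $\cF(u,v)|_0^t$ by dominated convergence, since $|u\log(u+\delta)|\le|u\log u|+u^2$ for $\delta\le1$ and $0\le\delta\log(1+u/\delta)\le u$.

On the right, the last two terms are dominated by $3|\nabla u||\nabla v|+u|\nabla v|^2\in L^1(Q_T)$. The first term is monotone in $\delta$, and its integral stays bounded because all the others converge. Hence $\sqrt{u+\delta}-\sqrt\delta$ is bounded in $L^2(0,T;H^1)$, and its limit $\sqrt u$ belongs to that space. As $\nabla u=0$ a.e.\ on $\{u=0\}$, the integrand tends to
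\[
4(1+e^{-v})|\nabla\sqrt u|^2-(1+2e^{-v})\nabla u\cdot\nabla v+ue^{-v}|\nabla v|^2.
\]
Completing the square gives \eqref{identity}.
\end{proof}

Applying \eqref{Lad} to $\sqrt u$, which has unit $L^2$ norm, we find
\[
\int_{\R^2}\nabla u\cdot\nabla v\,dx=\int_{\R^2}u(\chi u-v)\,dx\le\chi\|\sqrt u\|_4^4\le c_*\chi\|\nabla\sqrt u\|_2^2.
\]
For $\chi\le4/c_*$ the right-hand side of \eqref{identity} is thus non-positive, and \eqref{entropy} follows.

\subsection{The error estimates for $u^\eps-u$}

Put $w=u^\eps-u$, $a^\eps=\gamma(v^\eps)$ and $g=(a^\eps-a)u$. Then $\partial_tw=\Delta(a^\eps w+g)$ and $w(0)=0$. Testing with $w$ and using the bound for $\nabla v^\eps$ in \eqref{uniform}, we get
\[
\frac{d}{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\|w\nabla a^\eps+\nabla g\|_2^2\le C\|w\|_2^2+2\|\nabla g\|_2^2.
\]
Since $v^\eps-v=\Phi^\eps*w+(j^\eps*v-v)$, estimates \eqref{P2} and \eqref{uniform} give $\|v^\eps-v\|_{W^{1,4}}\le C(\|w\|_2+\eps)$. Moreover $|a^\eps-a|\le|v^\eps-v|$ and $|\nabla(a^\eps-a)|\le|\nabla(v^\eps-v)|+|v^\eps-v||\nabla v|$. Therefore
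\[
\|\nabla g\|_2\le\|a^\eps-a\|_\infty\|\nabla u\|_2+\|\nabla(a^\eps-a)\|_4\|u\|_4\le C(1+\|\nabla u\|_2)(\|w\|_2+\eps).
\]
The function $1+\|\nabla u\|_2^2$ is integrable in time, so Gronwall's inequality gives
\[
\sup_{t\le T}\|w\|_2^2+\int_0^T\|\nabla w\|_2^2\,dt\le C\eps^2.
\]
Splitting $\R^2$ at $|x|=R=\eps^{-1/3}$ and using the moment bound, we obtain
\[
\|w\|_1\le\sqrt\pi R\|w\|_2+CR^{-2}\le C\eps^{2/3}.
\]
Since also $\|w\|_1\le2$, it follows that $\|w\|_1^2\le\sqrt2\,\|w\|_1^{3/2}\le C\eps$. This proves \eqref{error} and completes the proof of Theorem \ref{thmPDE}.\qed

\section{Mean-field limit}\label{secMF}

Lemma \ref{duality} applies to measures after mollification. Let $\mu$ be a probability measure, let $\tilde a$ be a Borel function with values in $[1,2]$, and let $\delta>0$. Then
\begin{align}\label{average}
j^\delta*(\tilde a\mu)=b\,(j^\delta*\mu),\qquad 1\le b\le2.
\end{align}
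Where $j^\delta*\mu(x)>0$, this identity defines $b(x)$ as a weighted average of the values of $\tilde a$ on $B_\delta(x)$. Elsewhere both sides vanish, and we set $b=a=\gamma(v)$.

\subsection{Solvability of the McKean-Vlasov equation}

By \eqref{uniform}, the equation
\begin{align}\label{SDE}
dX=\sqrt{2a(t,X)}\,dB_i,\qquad X(0)=\zeta_i,
\end{align}
has a bounded coefficient that is Lipschitz in $x$, uniformly in $t$. It therefore has a unique strong solution, which is square integrable. The next proposition shows that \eqref{SDE} and \eqref{MV} have the same solutions, and so proves the first part of Theorem \ref{thmMF}.

\begin{proposition}
If $X$ solves \eqref{SDE} or \eqref{MV}, then the law $\mu_t$ of $X(t)$ is $u(t)\,dx$ for all $t\le T$.
\end{proposition}

\begin{proof}
It\^o's formula gives $\partial_t\mu=\Delta(\tilde a\mu)$, where $\tilde a=a$ in the first case and $\tilde a=\gamma(\Phi*\mu_t)$ in the second. By \eqref{average}, the function $\rho=j^\delta*\mu\in L^2(Q_T)$ solves $\partial_t\rho=\Delta(b\rho)$. So \eqref{D2} gives $\|\rho\|_{L^2(Q_T)}\le e^{4T}\|u_0\|_{H^{-1}}$ for every $\delta$, and hence $\mu\in L^2(Q_T)$.

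Now $w=\mu-u$ solves $\partial_tw=\Delta(\tilde aw+g)$ with $w(0)=0$ and $g=(\tilde a-a)u$. In the first case $g=0$. In the second, $\|g\|_2\le\|\Phi*w\|_4\|u\|_4\le C\|w\|_{H^{-1}}$ by \eqref{P1}. Thus $w=0$ by \eqref{D2} and Gronwall's inequality. The equality holds for every $t$ because $\mu_t$ and $u(t)$ are weakly continuous.
\end{proof}

\subsection{Propagation of chaos}

Write $X_i=X^\eps_{N,i}$, and put
\[
\mu^N=\frac1N\sum_{i=1}^N\delta_{X_i},\qquad \rho=j^\eps*\mu^N,\qquad w=\rho-u,\qquad \tilde a=\gamma(\Phi*\rho),\qquad r=\eps^2+\frac1{N\eps^2}.
\]
Since $\Phi*\rho=\Phi^\eps*\mu^N$, system \eqref{particles} reads $dX_i=\sqrt{2\tilde a(t,X_i)}\,dB_i$. As $v$ is Lipschitz in space,
\begin{align}\label{coeff}
|\tilde a(t,y)-a(t,x)|\le\|\Phi*w(t)\|_\infty+C|x-y|,\qquad x,y\in\R^2.
\end{align}

\begin{proposition}[Convergence of the mollified empirical measure]\label{empirical}
We have
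\[
\sup_{t\le T}\E\|w(t)\|_{H^{-1}}^2+\E\int_0^T\|w\|_2^2\,dt\le Cr.
\]
\end{proposition}

\begin{proof}
Let $b$ be given by \eqref{average} for $\mu=\mu^N$ and $\delta=\eps$. It\^o's formula for $j^\eps(x-X_i)$ shows that $\rho$ has drift $\Delta(b\rho)$. Hence, with $g=(b-a)u$,
\[
dw=\Delta(bw+g)\,dt-\frac1N\sum_{i=1}^N\sqrt{2\tilde a(t,X_i)}\,\nabla j^\eps(\cdot-X_i)\cdot dB_i.
\]
The drift equals $\Delta(b\rho)-\partial_tu$, so it belongs to $L^2(0,T;H^{-1})$, and Lemma \ref{Ito} applies in $H^{-1}$. The It\^o correction is at most
\[
\frac4N\|\nabla j^\eps\|_{H^{-1}}^2\le\frac4N\|j^\eps\|_2^2=\frac{4\|j\|_2^2}{N\eps^2}.
\]
The stochastic integral has mean zero, because $\|w\|_2\le\|j^\eps\|_2+\|u\|_2$ is bounded. By \eqref{D1},
\begin{align}\label{stoch}
\E\|w(t)\|_{H^{-1}}^2+\E\int_0^t\|w\|_2^2\,ds\le\E\|w(0)\|_{H^{-1}}^2+\E\int_0^t\big(8\|w\|_{H^{-1}}^2+2\|g\|_2^2\big)ds+Cr.
\end{align}
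At each point $x$, either $b=a$ or $b$ is an average of $\tilde a$ over $B_\eps(x)$. So \eqref{coeff} gives $\|b-a\|_\infty\le\|\Phi*w\|_\infty+C\eps$, and by \eqref{P2}
\[
2\|g\|_2^2\le C\|w\|_{H^{-1}}\|w\|_2+C\eps^2\le\tfrac12\|w\|_2^2+C\|w\|_{H^{-1}}^2+C\eps^2.
\]
Finally, $\rho(0)$ is an average of $N$ independent functions, each with mean $j^\eps*u_0$ and $L^2$ norm $\|j^\eps\|_2$. Therefore
\[
\E\|w(0)\|_{H^{-1}}^2\le\frac1N\|j^\eps\|_2^2+\|j^\eps*u_0-u_0\|_{H^{-1}}^2\le Cr.
\]
Insert the last two bounds into \eqref{stoch} and apply Gronwall's inequality.
\end{proof}

It remains to compare the trajectories. The map $s\mapsto\sqrt{2s}$ is $1$-Lipschitz on $[1,2]$. Doob's inequality, \eqref{coeff} and \eqref{P2} thus give
\begin{align*}
\E\sup_{s\le t}|X_i-\hat X_i|^2&\le8\,\E\int_0^t|\tilde a(s,X_i)-a(s,\hat X_i)|^2\,ds\\
&\le C\,\E\int_0^T\|w\|_2^2\,ds+C\int_0^t\E|X_i-\hat X_i|^2\,ds.
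\end{align*}
Proposition \ref{empirical} and Gronwall's inequality yield \eqref{rate}. This completes the proof of Theorem \ref{thmMF}.\qed

\section*{Appendix}

The following three facts are standard.

\begin{lemma}[Chain rule]\label{chain}
We have $\cW\subset C([0,T];L^2)$. Let $w\in\cW$, and let $\beta\in C^1(\R)$ satisfy $\beta(0)=\beta'(0)=0$, with $\beta'$ Lipschitz. Then $t\mapsto\int\beta(w)\,dx$ is absolutely continuous, with derivative $\langle\partial_tw,\beta'(w)\rangle$.
\end{lemma}

\begin{proof}
The continuous embedding and the density of $C^1([0,T];H^1)$ in $\cW$ are in \cite[Ch.~1, Theorems 2.1 and 3.1]{LM}. The formula is clear for $w\in C^1([0,T];H^1)$. If $w_n\to w$ in $\cW$, then $\beta'(w_n)$ converges to $\beta'(w)$ in $L^2(Q_T)$ and is bounded in $L^2(0,T;H^1)$, so it converges weakly there. The time-integrated formula therefore passes to the limit.
\end{proof}

Functions $\beta$ defined above only on $[0,\infty)$ are extended by zero.

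\begin{lemma}[Lions' theorem]\label{Lions}
Let $1\le a\le2$ on $Q_T$, $\nabla a\in L^\infty(Q_T)$ and $u_0\in L^2$. There is a unique $u\in\cW$ with $u(0)=u_0$ such that
\[
\langle\partial_tu,\varphi\rangle+\int_{\R^2}(a\nabla u+u\nabla a)\cdot\nabla\varphi\,dx=0\qquad\text{for a.e.\ }t\text{ and all }\varphi\in H^1.
\]
\end{lemma}

This is \cite[Theorem 10.9]{Br}. Its hypotheses hold because the bilinear form is measurable in $t$, uniformly bounded on $H^1$, and at least $\frac12\|u\|_{H^1}^2-C\|u\|_2^2$ for $\varphi=u$.

\begin{lemma}[It\^o's formula for a Hilbert norm, {\cite[Ch.~4]{DZ}}]\label{Ito}
Let $dw=F\,dt+\sum_{k=1}^n\sigma_k\,dW_k$ in a separable Hilbert space, where the $W_k$ are independent real Brownian motions. Suppose that $F$ and the $\sigma_k$ are progressively measurable, $F$ is a.s.\ integrable in time, and the $\sigma_k$ are bounded. Then
\[
d\|w\|^2=\Big(2(w,F)+\sum_{k=1}^n\|\sigma_k\|^2\Big)dt+2\sum_{k=1}^n(w,\sigma_k)\,dW_k.
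\]
\end{lemma}

\end{document}
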